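\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}

\begin{document}

\title[Density spectra of regular Cantor sets]{Density spectra of regular Cantor sets:\\ nonlinearity doubles the dimension}
\author{Claude}
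\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R$ be a Cantor set of dimension $s$ defined by a $C^\infty$ expanding map, and let $D_*$ and $D^*$ be the sets of values of the pointwise lower and upper $s$-densities of $\mathcal H^s|_K$. For the classical Cantor measure, Allaart and Kong showed that both sets have dimension $s$. We prove that this happens exactly when a change of coordinates makes the second derivative of the map vanish on $K$. In every other case $D_*$ and $D^*$ have dimension $\min\{1,2s\}$, and they have positive Lebesgue measure if and only if $s>1/2$. No genericity is assumed. For continued fraction Cantor sets, limit sets of Fuchsian Schottky groups and quadratic Cantor Julia sets in the line, the local dimension of the spectrum at any value is the minimum of one and twice the dimension of the corresponding level set. The main step is an entropy argument showing that the limit geometries of a nonlinear Cantor set form a family of dimension $s$.
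\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(I_i)$ be a finite family of at least two disjoint compact intervals, and let $T$ map each $I_i$ onto an interval $J_i$ by a $C^\infty$ diffeomorphism. Assume that each $I_j$ either lies in the interior of $J_i$ or is disjoint from $J_i$, that the resulting transition matrix is primitive, and that some iterate of $T$ is expanding. Then
\[
K=\bigcap_{n\ge0}T^{-n}\Big(\bigcup_iI_i\Big)
\]
is called a \emph{regular Cantor set}. (This is the usual notion \cite{PT}, with the Markov intervals slightly enlarged.) Its Hausdorff dimension $s$ lies in $(0,1)$, and the measure $\mu=\mathcal H^s|_K$ is positive and finite. For $x\in K$ put
\[
\Theta_*^s(\mu,x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},\qquad
\Theta^{*s}(\mu,x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^s}.
\]
Both densities are constant $\mu$-almost everywhere. We study the \emph{density spectra}
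\[
D_*=\{\Theta^s_*(\mu,x):x\in K\},\qquad D^*=\{\Theta^{*s}(\mu,x):x\in K\}.
\]

Earlier work on these sets rests on explicit formulas. For the Cantor set generated by $\rho x$ and $\rho x+1-\rho$ with $\rho\le1/3$, Feng, Hua and Wen \cite{FHW} computed both densities at every point. Their formulas were extended to $\rho\le0.3518\ldots$ by Wang, Wu and Xiong \cite{WWX}, and to homogeneous Cantor sets with more pieces by Kong, Li and Yao \cite{KLY}. From the formulas of \cite{FHW,WWX}, Allaart and Kong \cite{AK} deduced that $D_*$ and $D^*$ are compact sets of dimension $s$, and that the dimension of each level set of the density equals the local dimension of the spectrum.

We determine the size of the density spectra of every regular Cantor set. Call $K$ \emph{linear} if there is a $C^2$ diffeomorphism $h$ of $\R$ such that $(h\circ T\circ h^{-1})''=0$ on $h(K)$, and \emph{nonlinear} otherwise. Linear Cantor sets are called essentially affine in \cite{MY}.

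\begin{theorem}\label{main:dichotomy}
Let $K$ be a regular Cantor set of dimension $s$, and let $D$ be $D_*$ or $D^*$. Then $D$ is compact, and
\[
\dim_HD=\dim_BD=\begin{cases}s&\text{if $K$ is linear},\\ \min\{1,2s\}&\text{if $K$ is nonlinear}.\end{cases}
\]
Furthermore, $D$ has positive Lebesgue measure if and only if $K$ is nonlinear and $s>1/2$. The statements on dimension and measure also hold for the intersection of $D$ with any neighborhood of the almost sure density.
\end{theorem}

Thus the identity $\dim_HD=\dim_HK$ of \cite{AK} characterizes linear Cantor sets, and it is unstable. The maps $x/3$ and $(x+2)/3+\ep x(1-x)$ give spectra of dimension $\log2/\log3$ when $\ep=0$, and spectra of positive Lebesgue measure for all small $\ep\ne0$.

To describe the spectra locally, let $\ell(x)$ stand for either $\log\Theta^{*s}(\mu,x)$ or $-\log\Theta^s_*(\mu,x)$, and set
\[
\Ga=\ell(K),\qquad S(t)=\{x\in K:\ell(x)\le t\},\qquad L(t)=\{x\in K:\ell(x)=t\}.
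\]
Then $\Ga$ is a bi-Lipschitz image of $D^*$ or $D_*$. We call $K$ \emph{totally nonlinear} if every Cantor set generated by two or more inverse branches of an iterate of $T$ is nonlinear; see Section \ref{sec:prelim}. This holds for the numbers with partial quotients in a given finite set, for limit sets of Fuchsian Schottky groups, and for the Julia set of $z^2+c$ with $c<-2$ (Examples \ref{ex:mobius} and \ref{ex:julia}).

\begin{theorem}\label{main:function}
For every regular Cantor set the function $\Delta(t)=\dim_HS(t)$ is continuous.
\begin{enumerate}[{\rm(i)}]
\item If $K$ is linear, then $\dim_H(\Ga\cap(-\infty,t])=\Delta(t)$ for all $t$.
\item If $K$ is totally nonlinear, then $\dim_H(\Ga\cap(-\infty,t])=\min\{1,2\Delta(t)\}$ for all $t$, and $\Ga\cap(-\infty,t]$ has positive Lebesgue measure if and only if $\Delta(t)>1/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main:level}
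For every regular Cantor set and every $t\in\Ga$,
\[
\dim_HL(t)\le\lim_{\ep\to0}\dim_H\big(\Ga\cap(t-\ep,t+\ep)\big)\le\min\{1,2\dim_HL(t)\}.
\]
\begin{enumerate}[{\rm(i)}]
\item If $K$ is linear, the first inequality is an equality.
\item If $K$ is totally nonlinear, the second inequality is an equality. If in addition $\dim_HL(t)>1/2$, then $\Ga$ has positive Lebesgue measure in every neighborhood of $t$.
\end{enumerate}
\end{theorem}

The factor $2$ arises as follows. When we magnify $K$ around $x$, the digits of $x$ not yet read give the position of $x$ in the picture, while the digits already read determine how the picture is distorted. These distortions are the limit geometries of Sullivan \cite{Su} and Bedford and Fisher \cite{BF}. The next theorem says that they contribute either nothing or a second set of dimension $s$. For $x\in K$, let $\mathcal N(x)$ be the set of all limits of sequences $g_n''(x)/g_n'(x)$, where $g_n$ is an inverse branch of $T^n$ defined at $x$.

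\begin{theorem}\label{main:dual}
If $K$ is linear, then $\mathcal N(x)$ is a single point for every $x\in K$. Otherwise $\dim_H\mathcal N(x)=s$ for every $x\in K$.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The dimension formula in Theorem \ref{main:function}(ii) has the same form as Moreira's theorem on the Lagrange spectrum \cite{Mo}, and we follow his plan of placing an image of a product of two Cantor sets inside the spectrum. See \cite{MV} for level sets in that setting, and \cite{CMM} for generic functions on generic conservative horseshoes. Those results do not apply here. Our function is dictated by $K$ and cannot be perturbed, and the place of the stable Cantor set is taken by $\mathcal N(x)$, whose pieces may overlap.
\item For analytic iterated function systems, $\mathcal N(x)$ is the evaluation at $x$ of the dual attractor of B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT}, who showed that this attractor is a singleton exactly in the linear case. The closest relative of Theorem \ref{main:dual} known to us is Ren's dichotomy for analytic skew products over $x\mapsto bx \bmod 1$ with constant fiber contraction \cite{Ren}. Like Ren, we use Hochman's inverse theorem \cite{Ho} and a linearization of the kind found in \cite{BHR}.
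\item We do not determine whether $D$ contains an interval when $K$ is nonlinear and $s>1/2$.
\end{enumerate}
\end{remark}

Here is the plan of the paper. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:formula} we express $\ell$ through a function on a two-sided shift and obtain the upper bounds. Section \ref{sec:level} computes the dimension of the level sets and embeds the image of a product in $\Ga$. Section \ref{sec:dual} measures the factor of this product that comes from the past, and Section \ref{sec:sum} shows that the dimensions of the two factors add up. The theorems above are deduced in Section \ref{sec:proofs}, which closes with the examples.

\section{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. The empty set has dimension zero.

A word $w=w_1\dots w_n$ is admissible if $I_{w_{k+1}}\subset J_{w_k}$ for $k<n$; all words and sequences below are admissible. Let $f_i=(T|_{I_i})^{-1}$ and $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. This map is defined on $J_w:=J_{w_n}$. We denote its image by $I_w$ and the length of $I_w$ by $r_w$. By bounded distortion (cf.~\cite{PT}) there are $0<\lambda_0<\lambda<1$ with
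\[
|f_w'|\asymp r_w,\qquad r_{vw}\asymp r_vr_w,\qquad \lambda_0^{|w|}\lesssim r_w\lesssim\lambda^{|w|},\qquad \operatorname{dist}(K\cap I_w,\partial I_w)\gtrsim r_w .
\]
The intervals $I_w$ are nested or disjoint, so an interval of length $\delta$ meets only $O(1)$ of those with $r_w\asymp\delta$. Also $\mu(B(x,r))\asymp r^s$ for $x\in K$ and $r\le1$, and $\mu(f_wA)=\int_A|f_w'|^sd\mu$ for $A\subset J_w$.

Put $N_w=f_w''/f_w'$, and $N_w=0$ for the empty word. The chain rule gives
\begin{equation}\label{eq:cocycle}
N_{\eta w}=N_w+f_w'\cdot N_\eta\circ f_w .
\end{equation}
Iterating \eqref{eq:cocycle} letter by letter and using induction on $m$, one sees that the $N_w$ are bounded in $C^m$ and that $\|N_{\eta w}-N_w\|_{C^m}\le C_mr_w$. Hence $N_\theta$ is defined for a left-infinite word $\theta$ as the limit over its suffixes, and \eqref{eq:cocycle} and these bounds hold for infinite $\eta$ as well. For finite or left-infinite $\theta$, let $k_\theta$ be a diffeomorphism on $J_\theta$ with $k_\theta''/k_\theta'=N_\theta$. It is unique up to composition on the left with an affine map. We may take $k_w=f_w$ and $k_{\eta w}=k_\eta\circ f_w$.

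Writing $N=h''/h'$, we see that $K$ is linear if and only if some continuous function $N$ on $K$ satisfies $N=N_w+f_w'\cdot N\circ f_w$ on $K\cap J_w$ for all $w$. Letting $|w|\to\infty$ in one direction, and using \eqref{eq:cocycle} in the other, we obtain
\begin{equation}\label{eq:linear}
K\text{ is linear}\iff \text{for each $x\in K$, $N_\theta(x)$ is the same for all left-infinite $\theta$ with $x\in J_\theta$}.
\end{equation}

\subsection{Subshifts}
Let $\Sigma$ be the space of two-sided sequences, with shift $\si$. A point $\om\in\Sigma$ has a \emph{past} $\dots\om_{-2}\om_{-1}$ and a \emph{future} $\om_0\om_1\dots$, and $\pi(\om)\in K$ is the point coded by the future. For a subshift $X\subset\Sigma$ put $d(X)=\dim_H\pi(X)$. Let $h(\nu)$ be the entropy of an invariant measure $\nu$, and let $\chi(\nu)=\int\log|T'|\circ\pi\,d\nu$. We use three standard facts.
\begin{enumerate}[(D1)]
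\item For $X\ne\emptyset$, $d(X)=\dim_B\pi(X)=\max h(\nu)/\chi(\nu)$, the maximum being over ergodic measures on $X$ \cite{GP}.
\item If $X_n$ decreases to $X$, then $d(X_n)\to d(X)$. This follows from (D1) and the upper semicontinuity of entropy.
\item On a transitive subshift of finite type the maximizing measure in (D1) is unique and has full support, so proper subshifts have smaller $d$. On $\Sigma$ this measure $\nu_s$ satisfies $\nu_s[w]\asymp r_w^s$, and $\pi\nu_s$ is equivalent to $\mu$ \cite{Bo}.
\end{enumerate}
Let $X^{(n)}$ consist of those $\om\in\Sigma$ all of whose subwords of length $n$ occur in $X$. A nonempty subshift $X$ is \emph{chain transitive} if every $X^{(n)}$ is transitive.

\subsection{Subsystems}
A \emph{subsystem} is a set $\A$ of at least two words with the same length and the same last letter $i$, such that $I_w\subset J:=J_i$ for all $w\in\A$. These words can be concatenated freely. We write $\A^n$, $\A^*$, $\A^{-\N}$ and $\A^{\N}$ for the sets of $n$-fold, finite, left-infinite and right-infinite concatenations. Let $X_\A$ be the transitive subshift they generate, and $K_\A\subset K$ the attractor of $\{f_w\}_{w\in\A}$. We call $\A$ \emph{linear} if for each $x\in K_\A$ the value $N_\eta(x)$ is independent of $\eta\in\A^{-\N}$. The set $K$ is \emph{totally nonlinear} if it has no linear subsystem.

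Let $\PP$ denote the uniform Bernoulli measure on concatenations, and put
\[
s_\A=\frac{\log\#\A}{-\log\min\{|f_w'(y)|:w\in\A,\ y\in J\}}.
\]
Then $\PP[w]\lesssim r_w^{s_\A}$ for $w\in\A^*$. In particular $s_\A\le\dim_HK_\A\le d(X_\A)\le s<1$.

\begin{lemma}\label{lem:small}
If $K$ is nonlinear, there is $s_0<s$ such that $s_\A\le s_0$ for every linear subsystem $\A$.
\end{lemma}

\begin{proof}
By \eqref{eq:linear} and continuity there are words $vu$ and $v'u$ of equal length such that $N_{\eta v}(x)\ne N_{\eta'v'}(x)$ for all $x\in I_u$ and all $\eta,\eta'$. By \eqref{eq:cocycle}, $N_{\eta vuz}-N_{\eta'v'uz}$ has no zero, for any $z$. By primitivity there is $m$ such that every word $z$ has two extensions $vuz'z$ and $v'uz'z$ by $m$ letters. If $\A$ is linear, at most one of these two is a suffix of an element of $\A^{-\N}$. Each has $\nu_s$-measure at least $c\,\nu_s[z]$, with $c>0$ independent of $z$ and $\A$. Hence the suffixes of length $km$ of elements of $\A^{-\N}$ have total $\nu_s$-measure at most $(1-c)^{k-1}$. When $k$ is a multiple of the word length of $\A$, summing over the $w\in\A^*$ with $km$ letters gives
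\[
1\lesssim\sum_wr_w^{s_\A}\lesssim\lambda_0^{-km(s-s_\A)}(1-c)^k .
\]
Therefore $s-s_\A\ge\log(1-c)/(m\log\lambda_0)>0$.
\end{proof}

\section{A formula for the densities}\label{sec:formula}

Since $s<1$, a ball of nearly extremal density must end at large gaps of $K$. The same principle underlies the computation of Hausdorff and packing measures of self-similar sets in \cite{AS,Fe}. For $x\in K$ write $\phi(r)=\mu(B(x,r))/(2r)^s$.

\begin{lemma}\label{lem:gap}
There is $h_0>0$ with the following property. For every $x\in K$, each of the two densities at $x$ is the limit of $\phi(r_j)$ along a sequence $r_j\to0$ such that $x-r_j$ and $x+r_j$ lie in components of $B(x,2r_j)\setminus K$ of length at least $h_0r_j$.
\end{lemma}

\begin{proof}
Take $r_j\to0$ with $\phi(r_j)\to\Theta^{*s}(\mu,x)$. There are positive $\ep_j\to0$ such that $\phi\le\phi(r_j)+\ep_j$ on $(0,2r_j]$. Suppose $y\in K$ and $|y-x|=(1+h)r_j$ with $0<h\le1/4$. Then $B(y,hr_j)\subset B(x,(1+2h)r_j)\setminus B(x,r_j)$, and comparing measures gives $h^s\le C(h+\ep_j)$. Choose $h_0\le1/8$ so that $Ch\le h^s/2$ for $h\le2h_0$. Then either $h>2h_0$ or $h\le h_j:=(2C\ep_j)^{1/s}$. So the radii $(1+2h_j)r_j$ have the required properties for large $j$.

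For the lower density, use $\phi\ge\phi(r_j)-\ep_j$ on $(0,r_j]$. If $y\in K$ and $|y-x|=(1-h)r_j$, then $B(y,hr_j)\subset B(x,r_j)\setminus B(x,(1-2h)r_j)$. This gives the same inequality for $h$, and we take the radii $(1-2h_j)r_j$.
\end{proof}

Given a letter $i$, an interval $A\subset J_i$ with $\mu(A)>0$ and a point $a\in J_i$, define
\[
G_{A,a}(\theta,x)=\log\frac{\int_A|k_\theta'|^s\,d\mu}{(2|k_\theta(x)-k_\theta(a)|)^s},\qquad
\beta_{A,a}(\theta,x)=\frac{\bar k_\theta-k_\theta(a)}{k_\theta(x)-k_\theta(a)}-\frac12 .
\]
Here $\theta$ is a finite or left-infinite word ending in $i$, $x\in J_i\setminus\{a\}$, and $\bar k_\theta$ is the mean of $k_\theta$ over $A$ with respect to $|k_\theta'|^sd\mu$. Both functions are independent of the choice of $k_\theta$ and are continuous in $(N_\theta,x)$. For fixed $\theta$, the function $\beta_{A,a}$ vanishes for at most one $x$.

\begin{lemma}\label{lem:variation}
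Let $G=G_{A,a}$, $\beta=\beta_{A,a}$ and $c>0$. The following hold uniformly for $|x-a|\ge c$.
\begin{enumerate}[{\rm(i)}]
\item $|\partial_xG|\asymp1$ and $|\partial_x^2G|\lesssim1$.
\item $|G(\eta w,x)-G(\eta'w,x)|\lesssim r_w\sup_{I_w}|N_\eta-N_{\eta'}|$.
\item For any $p\in I_w$ we have $G(\eta w,x)=G(w,x)+N_\eta(p)\,b_w(x)+O(r_w^2)$, where
\[
b_w(x)=s\Big(\bar f_w-\frac{f_w(a)+f_w(x)}2\Big)=s\,\beta(w,x)\big(f_w(x)-f_w(a)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\partial_xG=-sk_\theta'(x)/(k_\theta(x)-k_\theta(a))$. For the rest, normalize $k_\eta$ so that $k_\eta'(y)=\exp\int_p^yN_\eta$. Since $k_{\eta w}=k_\eta\circ f_w$,
\[
G(\eta w,x)-G(w,x)=\log\frac{\int_{f_wA}(k_\eta')^s\,d\mu}{\mu(f_wA)}-s\log\frac{\int_{f_w(a)}^{f_w(x)}k_\eta'(y)\,dy}{f_w(x)-f_w(a)} .
\]
This gives (ii). Substituting $k_\eta'(y)=1+N_\eta(p)(y-p)+O(r_w^2)$ for $y\in I_w$ gives (iii).
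\end{proof}

\begin{proposition}\label{prop:formula}
For either choice of $\ell$ there are a function $F:\Sigma\to\R$, a finite family $\GG$ of functions of the form $\pm G_{A,a}$, and constants $c_0,C_0>0$ such that:
\begin{enumerate}[{\rm(i)}]
\item $\ell(\pi\om)=\limsup_{n\to\infty}F(\si^n\om)$ for all $\om\in\Sigma$;
\item $|F(\om)-F(\om')|\le C_0\lambda^m$ whenever $\om$ and $\om'$ agree on $[-m,m)$;
\item if $\om$ has past $\theta$ and $\pi\om=x$, then $F(\om)=G(\theta,x)$ for some $G=\pm G_{A,a}\in\GG$ with $|x-a|\ge c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a component of $J_i\setminus K$ \emph{large} if its length is at least $h_1$. Here $h_1>0$ is small enough that the two outer components are large, and it is restricted further below. Let $\om$ have past $\theta$ and $\pi\om=x$. For large components $U,V$ of $J_\theta\setminus K$ on opposite sides of $x$, let $A$ be the closed interval between them and $\hat A$ the closure of $U\cup A\cup V$. For the upper and the lower density respectively, define
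\[
F(\om)=\max_{U,V}\ \min_{a\in\partial A}G_{A,a}(\theta,x)\qquad\text{and}\qquad F(\om)=\max_{U,V}\ \min_{a\in\partial\hat A}\big(-G_{A,a}(\theta,x)\big),
\]
where $G_{A,a}(\theta,a)=+\infty$. In the first case the minimizing $a$ satisfies $|k_\theta(x)-k_\theta(a)|\ge|k_\theta(A)|/2$, and in the second case $|x-a|\ge h_1$. This proves (iii). The set of pairs $(U,V)$ is locally constant in $\om$, so (ii) follows from Lemma \ref{lem:variation}.

To prove (i), let $w=\om_0\dots\om_{n-1}$. Replacing the past of $\si^n\om$ by $w$ changes each term of the maximum defining $F(\si^n\om)$ by $O(r_w)$. After this replacement the term indexed by $(U,V)$ is $\pm\log\big(\mu(f_wA)/(2R)^s\big)$, where $R\le r_w$ is as follows. For the upper density, $R$ is the radius of the smallest closed ball about $x$ containing $f_w(A)$, so the term is at most $\log\phi(R)$. For the lower density, $R$ is the radius of the largest ball about $x$ contained in $f_w(\hat A)$, so the term is at most $-\log\phi(R)$. Hence $\limsup F(\si^n\om)\le\ell(x)$.

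Conversely, take $r_j$ from Lemma \ref{lem:gap}, and let $w$ be the longest prefix of the future of $\om$ with $B(x,2r_j)\subset I_w$. Then $r_w\asymp r_j$. If $h_1$ is small enough in terms of $h_0$, the points $f_w^{-1}(x\pm r_j)$ lie in large components $U,V$. For this pair $\mu(f_wA)=\mu(B(x,r_j))$. Moreover $R\le r_j$ in the upper case and $R\ge r_j$ in the lower case. So the term is at least $\log\phi(r_j)$, respectively $-\log\phi(r_j)$, and this tends to $\ell(x)$.
\end{proof}

From now on we use only the three properties in Proposition \ref{prop:formula}, so the two densities are treated together.

\begin{lemma}\label{lem:upper}
Every subshift $X$ satisfies $\overline{\dim}_BF(X)\le2d(X)$. If $K$ is linear, then $\overline{\dim}_BF(X)\le d(X)$.
\end{lemma}

\begin{proof}
By (D1), at most $\delta^{-d(X)-o(1)}$ words $w$ of $X$ have $r_w\asymp\delta$. By Lemma \ref{lem:variation}, $F(\om)$ is determined up to $O(\delta)$ by an element of $\GG$, a suffix $w$ of the past and a prefix $z$ of the future with $r_w\asymp r_z\asymp\delta$. This proves the first bound.

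If $K$ is linear, then for left-infinite $\eta w$ and $\eta'w$ the function $N_\eta-N_{\eta'}$ vanishes on the perfect set $K\cap I_w$, and so do all its derivatives. By Taylor's theorem the bound in Lemma \ref{lem:variation}(ii) is then $O_m(r_w^m)$ for every $m$. It therefore suffices to take $r_w\asymp\delta^{1/m}$, which gives $\overline{\dim}_BF(X)\le(1+1/m)d(X)$.
\end{proof}

\section{Level sets and subsystems}\label{sec:level}

Let $\CC(t)$ be the family of chain transitive subshifts $X$ with $\max_XF=t$.

\begin{proposition}\label{prop:level}
The set $\Ga$ is compact and equals $\{t:\CC(t)\ne\emptyset\}$. For $t\in\Ga$,
\[
\dim_HL(t)=\max_{X\in\CC(t)}d(X).
\]
Moreover, there are subshifts $Y_n$ with $\Ga\cap[t-\frac1n,t+\frac1n]\subset F(Y_n)$ and $d(Y_n)\to\dim_HL(t)$.
\end{proposition}

\begin{proof}
Let $X\in\CC(t)$. We first show that $t\in\Ga$ and $\dim_HL(t)\ge d(X)$. Choose $\om^*\in X$ with $F(\om^*)=t$. An \emph{$n$-loop} is a word of $X^{(n)}$ that begins with $\om^*_0\dots\om^*_{n-1}$ and ends with $\om^*_{-n}\dots\om^*_{-1}$. Such words exist by transitivity. Suppose the future of $\om$ is a concatenation of $n_k$-loops with $n_k\to\infty$. Then all limit points of $\si^j\om$ as $j\to\infty$ lie in $X$, and $\om^*$ is one of them. Hence $\pi\om\in L(t)$.

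Let $0<\ga<d(X)$. The sum of $r_w^\ga$ over the words of $X$ of length $l$ tends to infinity with $l$. For fixed $n$, each such word extends to an $n$-loop by adding boundedly many letters on each side. Pigeonholing the two numbers of added letters, we find a set of $n$-loops of a common length $l_n$ with $\sum_w\min|f_w'|^\ga\ge1$. Give these loops probabilities $p_w\le\min|f_w'|^\ga$, and concatenate $nl_{n+1}$ independent $n$-loops for $n=2,3,\dots$ in turn. The resulting measure on $L(t)$ gives $I_w$ mass $O(r_w^\ga)$ when $w$ consists of whole loops. The length of each loop is negligible compared with the total length before it, so the mass is at most $r_w^{\ga-o(1)}$ for all $w$. Thus $\dim_HL(t)\ge\ga$.

Next, for any $\om\in\Sigma$, the set $\Omega$ of limit points of its forward orbit belongs to $\CC(\ell(\pi\om))$. Also, for each $n$, some iterate $T^j(\pi\om)$ lies in $\pi(\Omega^{(n)})$. In particular $\Ga=\{t:\CC(t)\neq\emptyset\}$.

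Let $t\in\overline\Ga$, and let $Y_n$ be the union of the subshifts $X^{(n)}$ with $X\in\CC(t')$ and $|t'-t|\le1/n$. This union is finite and decreases with $n$. We have $\Ga\cap[t-\frac1n,t+\frac1n]\subset F(Y_n)$ and $\dim_HL(t)\le d(Y_n)$. Choose a member $X_n^{(n)}$ of the union with $d(X_n^{(n)})=d(Y_n)$. Along a subsequence $X_n$ converges to a subshift $X$, in the sense that for each $m$ eventually $X_n^{(m)}=X^{(m)}$. Then $X\in\CC(t)$, so $t\in\Ga$. Finally, by (D2),
\[
\dim_HL(t)\le\lim_nd(Y_n)\le\lim_md(X^{(m)})=d(X)\le\dim_HL(t).\qedhere
\]
\end{proof}

The next lemma lowers the maximum of $F$ at almost no cost in dimension. The second half of its proof is a symbolic form of Katok's horseshoe construction \cite{Ka}.

\begin{lemma}\label{lem:horseshoe}
Let $X$ be a subshift, $t=\max_XF$, $0<\ga<d(X)$ and $n\in\N$. There is a subsystem $\A$ with $s_\A>\ga$, $X_\A\subset X^{(n)}$ and $\max_{X_\A}F<t$.
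\end{lemma}

\begin{proof}
Take an ergodic measure $\nu$ on $X$ whose entropy $h$ and exponent $\chi$ satisfy $h/\chi>\ga$. We claim that for $\nu$-almost every $\om$,
\begin{equation}\label{eq:slow}
t-F(\si^j\om)>\lambda^{|j|}\quad\text{for all but finitely many }j\in\Z.
\end{equation}
Fix $\ep>0$ with $\lambda_0^\ep\ge\lambda$, and put $k_j=\lceil\ep|j|\rceil$. Let $q_k(\om)$ be the conditional probability of $\om_0\dots\om_{k-1}$ given the past of $\om$. Then $-\log q_k=\sum_{i<k}(-\log q_1)\circ\si^i$ and $\int-\log q_1\,d\nu=h$. By the ergodic theorem, almost surely $q_{k_j}(\si^j\om)\le e^{-hk_j/2}$ for large $|j|$.

For a fixed past, the points $\pi\om$ with $|F(\om)-t|\le\lambda^{|j|}$ lie in $O(1)$ intervals of length $O(\lambda^{|j|})$, by Proposition \ref{prop:formula}(iii) and Lemma \ref{lem:variation}(i). These meet $O(1)$ intervals $I_w$ with $|w|=k_j$. Hence
\[
\nu\{t-F\le\lambda^{|j|},\ q_{k_j}\le e^{-hk_j/2}\}\lesssim e^{-hk_j/2},
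\]
and \eqref{eq:slow} follows from invariance and the Borel--Cantelli lemma.

By \eqref{eq:slow} and Poincar\'e recurrence, $F<t$ almost everywhere. So there are $c>0$ and a set $Z\subset X$ of positive measure on which $t-F(\si^j\om)\ge c\lambda^{|j|}$ for all $j\in\Z$. Fix $m\ge n$ with $C_0\lambda^m<c/2$. After shrinking $Z$, we may assume that all its points agree on $[-m,m)$, and that uniformly on $Z$,
\[
\nu[\om_0\dots\om_{l-1}]=e^{-l(h+o(1))},\qquad r_{\om_0\dots\om_{l-1}}=e^{-l(\chi+o(1))} .
\]
This uses the Shannon--McMillan--Breiman, Birkhoff and Egorov theorems. There are arbitrarily large $l$ with $\nu(Z\cap\si^{-l}Z)\ge\nu(Z)^2/2$. For a sufficiently large such $l$, the set
\[
\A=\{\om_0\dots\om_{l-1}:\om\in Z\cap\si^{-l}Z\}
\]
is a subsystem with $s_\A>\ga$.

A two-sided concatenation $\om'$ with a block at $[0,l)$ agrees on $[-m,l+m)$ with some $\om\in Z\cap\si^{-l}Z$. Thus $X_\A\subset X^{(n)}$. For $0\le j<l$ and $j'=\min\{j,l-j\}$ we obtain
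\[
t-F(\si^j\om')\ge c\lambda^{j'}-C_0\lambda^{m+j'}\ge c\lambda^l/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:embed}
Let $t\in\Ga$, $0<\ga<\dim_HL(t)$ and $\ep>0$. There are a subsystem $\A$ with $s_\A>\ga$, words $v,u$ and a function $G=\pm G_{A,a}\in\GG$ such that
\begin{equation}\label{eq:g}
g(\eta,y):=G(\eta v,f_u(y))
\end{equation}
maps $\A^{-\N}\times K_\A$ into $\Ga\cap(t-\ep,t+\ep)$. Moreover, $|x-a|$ and $|\beta_{A,a}(wv,x)|$ are bounded away from zero for $x\in I_u$ and $w\in\A^*$.
\end{lemma}

\begin{proof}
Choose $X\in\CC(t)$ with $d(X)>\ga$, and $n$ with $\max_{X^{(n)}}F<t+\ep$. Take $\A$ from Lemma \ref{lem:horseshoe}, and fix $t_1<t$ larger than both $t-\ep$ and $\max_{X_\A}F$. Since $X^{(n)}$ is transitive, it has a word $z$ that begins and ends with long elements of $\A^*$ and contains a long central block of a point of $X$ where $F=t$. For $\eta\in\A^{-\N}$ and $\xi\in\A^\N$, let $\om$ have past $\eta$ and future $z\xi$. Then $\om\in X^{(n)}$, and
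\[
M(\eta,\xi):=\sup_{j\in\Z}F(\si^j\om)\in(t_1,t+\ep).
\]
There is $j_0$, independent of $\eta$ and $\xi$, such that the terms with $|j|>j_0$ are smaller than $t_1$. The union of $X_\A$ and the orbit of $\om$ is a chain transitive subshift. Hence $M(\eta,\xi)\in\Ga$ by Proposition \ref{prop:level}.

For $|j|\le j_0$ and $G=\pm G_{A,a}\in\GG$, consider the set of $(\eta,\xi)$ for which $M(\eta,\xi)=G(\theta,x)$ and $|x-a|\ge c_0$, where $\theta$ is the past of $\si^j\om$ and $x=\pi\si^j\om$. These finitely many closed sets cover $\A^{-\N}\times\A^\N$, so one of them has nonempty interior. Changing remote blocks of $\xi$ changes $x$ but not $\theta$, so this interior contains a point with $\beta_{A,a}(\theta,x)\ne0$. Take a small cylinder $\A^{-\N}w_1\times w_2\A^\N$ about that point, and cut the word $w_1zw_2$ at position $j$ into $vu$.
\end{proof}

\section{Entropy of the limit geometries}\label{sec:dual}

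In this section and the next, $\A$ is a nonlinear subsystem, and constants may depend on it. A probability measure $\tau$ on $\R$ is \emph{$\ga$-Frostman} if $\tau(B(x,r))\lesssim r^\ga$ for all $x$ and $r$.

\begin{proposition}\label{prop:dual}
Let $0<\ga<s_\A$. There are probability measures $P_p$ on $\A^{-\N}$, indexed by $p\in J$, such that, with constants independent of $p$:
\begin{enumerate}[{\rm(i)}]
\item the law $\tau_p$ of $N_\eta(p)$ under $P_p$ is $\ga$-Frostman;
\item for every $0<\delta<1$, $P_p$ is a convex combination, over words $w\in\A^*$ with $r_w\asymp\delta$, of the images of $P_{f_w(p)}$ under $\eta\mapsto\eta w$.
\end{enumerate}
\end{proposition}

The numbers $N_w(p)$ need not be separated. However, the base points $f_w(p)$ in \eqref{eq:cocycle} are separated. The following lemma shows that the effect of moving the base point cannot be undone by an affine map, and this will force entropy to grow.

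\begin{lemma}\label{lem:three}
There are $c>0$ and $l\in\N$ such that for every $q\in J$ one can find $v_1,v_2,v_3\in\A^l$ with
\[
\big|\det\big(1,\ N_{w_j}(q),\ N_{w_j}'(q)\big)_{j=1,2,3}\big|\ge c
\]
whenever each $w_j\in\A^*$ ends in $v_j$.
\end{lemma}

\begin{proof}
Let $V_q\subset\R^2$ be spanned by the vectors $(\varphi(q),\varphi'(q))$, where $\varphi=N_\eta-N_{\eta'}$ and $\eta,\eta'\in\A^{-\N}$. By compactness it suffices to show that $V_q=\R^2$ for all $q\in J$. For $w\in\A^*$ the function $f_w'\cdot\varphi\circ f_w$ is again such a difference, by \eqref{eq:cocycle}. Hence
\begin{equation}\label{eq:V}
V_q\supset\begin{pmatrix}1&0\\ N_w(q)&f_w'(q)\end{pmatrix}V_{f_w(q)} .
\end{equation}
Consider the two properties ``$V_q\not\subset\{0\}\times\R$'' and ``$V_q=\R^2$''. Each is open in $q$ and passes from $f_w(q)$ to $q$. So each holds on all of $J$ as soon as it holds at one point of $K_\A$.

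The first property holds because $\A$ is nonlinear. Suppose the second fails at every point of $K_\A$. Then $V_q=\R\cdot(1,N(q))$ on $K_\A$, and $N$ is continuous because it locally equals $\varphi'/\varphi$. By \eqref{eq:V}, $N=N_w+f_w'\cdot N\circ f_w$. Letting $|w|\to\infty$ gives $N_\eta=N$ on $K_\A$ for all $\eta\in\A^{-\N}$, a contradiction.
\end{proof}

Let $H_n(\rho)$ be the entropy, in base $2$, of a probability measure $\rho$ on $\R$ or $\R^3$ with respect to the dyadic cubes of side $2^{-n}$. Put $H_{n,k}=H_{n+k}-H_n$. Both $H_n$ and $H_{n,k}$ are concave. Applying a bi-Lipschitz map, or moving points by $O(2^{-n})$, changes $H_n$ by $O(1)$. For measures of bounded support,
\begin{equation}\label{eq:multiscale}
H_n(\rho)=\frac1k\sum_{i=1}^nH_{i,k}(\rho)+O(k).
\end{equation}
We use Hochman's inverse theorem in the following form, obtained by averaging its conclusion over the components at each scale.

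\begin{theorem}[{\cite[Theorem 2.7]{Ho}}]\label{th:hochman}
Given $\ep>0$, $m\in\N$ and a bounded interval, there is $\delta>0$ such that the following holds for large $k$. If $\rho,\zeta$ are probability measures on the interval and $H_k(\rho*\zeta)<H_k(\rho)+\delta k$, then all but at most $\ep k$ of the integers $1\le i\le k$ satisfy
\[
H_{i,m}(\rho)\ge(1-\ep)m\qquad\text{or}\qquad H_{i,m}(\zeta)\le\ep m .
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $m_p$ be the law of $N_\eta(p)$ under $\PP$, and put $e_k=\inf_{p\in J}H_k(m_p)$. For each $\eta\in\A^{-\N}$ take its shortest nonempty suffix $w\in\A^*$ with $r_w\le2^{-n}$, and let $\W_n$ be the set of these words. They satisfy $r_w\asymp2^{-n}$, and the numbers $\PP[w]$ form a probability vector on $\W_n$. By \eqref{eq:cocycle}, $m_p$ is the average over $w\in\W_n$ of the images of $m_{f_w(p)}$ under $y\mapsto N_w(p)+f_w'(p)y$. Concavity gives
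\begin{equation}\label{eq:super}
H_{n,k}(m_p)\ge e_k-O(1)\qquad\text{for all }n,k,p .
\end{equation}
So $e_{n+k}\ge e_n+e_k-O(1)$, and $\alpha=\lim e_k/k$ exists. In Steps 1--3 we assume that $\alpha<s_\A$, so that in particular $\alpha<1$, and derive a contradiction.

\smallskip
\emph{Step 1. For every $\ep>0$ there is $\delta>0$ such that, for large $k$, all $q\in J$ and all $\zeta$ on a fixed bounded interval,}
\[
H_k(\zeta)\ge\ep k\quad\Longrightarrow\quad H_k(\zeta*m_q)\ge(\alpha+\delta)k .
\]
We may assume $\ep<1$. Let $\ep'=\ep(1-\alpha)/10$. By \eqref{eq:super} we can fix $m$ such that $H_{i,m}(m_q)\ge(\alpha-\ep')m$ for all $i$ and $q$. Let $\delta'$ be given by Theorem \ref{th:hochman} for $\ep'$ and $m$. If $H_k(\zeta*m_q)\ge H_k(m_q)+\delta'k$ we are done, because $H_k(m_q)\ge\alpha k-o(k)$. Otherwise the theorem applies. By \eqref{eq:multiscale} for $\zeta$, at least $\ep k/2$ of the indices must then satisfy $H_{i,m}(m_q)\ge(1-\ep')m$. Now \eqref{eq:multiscale} for $m_q$ gives
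\[
H_k(m_q)\ge\big(\alpha-\ep'+\ep(1-\alpha)/2\big)k-O(m).
\]
Since $H_k(\zeta*m_q)\ge H_k(m_q)-O(1)$, the claim follows.

\smallskip
Let $Q=[-C,C]\times\{C^{-1}\le|b|\le C\}\times J$, with $C$ a large constant. For a probability measure $\vartheta$ on $Q$, let $[\vartheta]$ be the law of $a+bN_\eta(q)$, where $(a,b,q)\sim\vartheta$ and $\eta\sim\PP$ are independent. By concavity, $H_n([\vartheta])\ge e_n-O(1)$.

\smallskip
\emph{Step 2. For every $\ep>0$ there is $\delta>0$ such that, for large $n$,}
\[
H_n(\vartheta)\ge\ep n\quad\Longrightarrow\quad H_n([\vartheta])\ge(\alpha+\delta)n .
\]
Fix a large $k$ and let $k\le i\le n$. Choose a dyadic cube $E$ of side $2^{-i}$ with probability $\vartheta(E)$, and independently $w\in\W_i$ with probability $\PP[w]$. Let $\vartheta_E$ be the conditional measure on $E$, fix $(a_0,b_0,q_0)\in E\cap Q$, and put $\Phi_w(a,b,q)=a+bN_w(q)$. On $E\cap Q$, \eqref{eq:cocycle} gives
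\[
a+bN_{\eta w}(q)=\Phi_w(a,b,q)+b_0f_w'(q_0)N_\eta(f_w(q_0))+O(2^{-2i}).
\]
Let $\zeta_{E,w}$ be the law of $(\Phi_w-\Phi_w(a_0,b_0,q_0))/(b_0f_w'(q_0))$ under $\vartheta_E$. It is supported in a fixed bounded interval. As $2i\ge i+k$, concavity yields
\begin{equation}\label{eq:linearize}
H_{i,k}([\vartheta])\ge\EE_{E,w}\,H_k\big(\zeta_{E,w}*m_{f_w(q_0)}\big)-O(1).
\end{equation}

The gradient of $\Phi_w$ is $(1,N_w(q),bN_w'(q))$, and it varies by $O(2^{-i})$ on $E\cap Q$. Choose $w_1,w_2,w_3\in\W_i$ independently. By Lemma \ref{lem:three}, with probability bounded below, $(\Phi_{w_1},\Phi_{w_2},\Phi_{w_3})$ is bi-Lipschitz on $E\cap Q$ with uniform constants. In that event $\sum_jH_k(\zeta_{E,w_j})\ge H_{i+k}(\vartheta_E)-O(1)$. Hence there is $c>0$, independent of $k$, $i$ and $\vartheta$, with
\[
\EE_{E,w}\,H_k(\zeta_{E,w})\ge c\,H_{i,k}(\vartheta)-O(1).
\]

Now choose $i$ uniformly in $[k,n]$ as well. By \eqref{eq:multiscale}, the mean of $H_k(\zeta_{E,w})$ is at least $c\ep k/2$ if $k$ is large and $n$ is large in terms of $k$. Since $H_k(\zeta_{E,w})\le2k$, we have $H_k(\zeta_{E,w})\ge c\ep k/4$ with probability at least $c\ep/8$. On this event Step 1 bounds the entropy of the convolution in \eqref{eq:linearize} below by $(\alpha+\delta_1)k$, where $\delta_1>0$ is independent of $k$. Off the event this entropy is still at least $e_k-O(1)=\alpha k-o(k)$. So for large $k$ the mean of $H_{i,k}([\vartheta])$ exceeds $(\alpha+c\ep\delta_1/16)k$, and \eqref{eq:multiscale} proves the claim.

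\smallskip
\emph{Step 3. The contradiction.} For large $n$ choose $p$ with $H_{2n}(m_p)\le e_{2n}+1$. By the definition of $e_n$ and \eqref{eq:super},
\begin{equation}\label{eq:tight}
H_n(m_p)=\alpha n+o(n),\qquad H_{n,n}(m_p)=\alpha n+o(n).
\end{equation}
Choose $w\in\W_n$ at random and put $Y=\lfloor2^nN_w(p)\rfloor$. Let $\vartheta_Y$ be the conditional law, given $Y$, of
\[
\big(2^nN_w(p)-Y,\ 2^nf_w'(p),\ f_w(p)\big)\in Q .
\]
The entropy of $Y$ is $H_n(m_p)+O(1)$, and that of $w$ is at least $s_\A n-O(1)$. Since $f_w(p)\in I_w$, knowing the third coordinate to within $2^{-n}$ leaves $O(1)$ possibilities for $w$. Therefore
\[
\EE H_n(\vartheta_Y)\ge(s_\A-\alpha)n-o(n).
\]
As $H_n(\vartheta_Y)\le3n+O(1)$, we have $H_n(\vartheta_Y)\ge(s_\A-\alpha)n/2$ with probability bounded below. The measure $m_p$ is the average of the images of $[\vartheta_Y]$ under $y\mapsto2^{-n}(Y+y)$. By concavity and Step 2,
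\[
H_{n,n}(m_p)\ge\EE H_n([\vartheta_Y])-O(1)\ge(\alpha+\delta_2)n
\]
with $\delta_2>0$ independent of $n$. This contradicts \eqref{eq:tight}. Hence $\alpha\ge s_\A$.

\smallskip
\emph{Step 4. Construction of $P_p$.} Fix $\ga<\ga'<s_\A$ and a large $n$. The support of $m_p$ meets at least $2^{e_n}$ dyadic intervals of length $2^{-n}$. It is the union over $w\in\W_n$ of the sets $\{N_{\eta w}(p):\eta\in\A^{-\N}\}$, each of diameter $O(2^{-n})$. So we can choose a set $\mathcal V(p)\subset\W_n$ of $M=\lceil2^{\ga'n}\rceil$ words for which these sets are at distance at least $2^{-n}$ from one another.

Put $p_0=p$. Successively choose $w_j$ uniformly in $\mathcal V(p_{j-1})$, and put $p_j=f_{w_j}(p_{j-1})$. Let $P_p$ be the law of $\dots w_2w_1$. Stopping at the first $j$ with $r_{w_j\dots w_1}\le\delta$ gives (ii).

On $\W_n$ we have $|f_w'|\ge c2^{-n}$, with $0<c\le1$ independent of $n$. By \eqref{eq:cocycle}, two outcomes that differ in one of the first $j$ choices give values of $N_\eta(p)$ at least $(c2^{-n})^j$ apart. Any shorter interval therefore has $\tau_p$-measure at most $M^{-j}$. Since $M\ge(2^n/c)^\ga$ for large $n$, this proves (i).
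\end{proof}

\section{Adding the past and the future}\label{sec:sum}

\begin{proposition}\label{prop:sum}
Let $\A$ and $g$ be as in Lemma \ref{lem:embed}, and suppose that $\A$ is nonlinear. Then the compact set $E=g(\A^{-\N}\times K_\A)$ satisfies $\dim_HE\ge\min\{1,2s_\A\}$. If $s_\A>1/2$, then $E$ has positive Lebesgue measure.
\end{proposition}

We bound Littlewood--Paley pieces in $L^1$ by cutting a measure into small parts whose slopes are well distributed. This method was used for convolutions and projections by Algom, Rodriguez Hertz and Wang \cite{ARW}; see also Jin and Sahlsten \cite{JS}. Here $g$ is not a sum and $\tau_p$ is not self-conformal, so we give the full argument. The slopes are controlled by a weak form of Dolgopyat's estimate \cite{Do}.

\begin{lemma}\label{lem:dolgopyat}
Let $\Psi\in C^1(J)$ be real, let $y\in J$, and let $z$ be uniformly distributed in $\A^n$. For every interval $U$ with $|U|\ge\exp(-n^{1/3})$,
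\[
\PP\big(\Psi(f_z(y))+\log|f_z'(y)|\in U\big)\lesssim(1+\|\Psi'\|_\infty)|U| .
\]
\end{lemma}

\begin{proof}
Let $C_1\ge1$ bound all $|N_w|$. For $|b|\ge1$ put
\[
\mathcal L_b\varphi=\frac1{\#\A}\sum_{w\in\A}|f_w'|^{ib}\,\varphi\circ f_w,\qquad\|\varphi\|_b=\max\Big\{\|\varphi\|_\infty,\frac{\|\varphi'\|_\infty}{4C_1|b|}\Big\}.
\]
By Lemma \ref{lem:three} there is $0<c_1\le1$ such that, for all large $m$, on each subinterval of $J$ of length at most $c_1$ we have $|N_w-N_{w'}|\ge c_1$ for some pair $w,w'\in\A^m$. Fix such an $m$, so large that $|f_w'|\le c_1/(32C_1)$ for $w\in\A^k$, $k\ge m$. Let $\|\varphi\|_b\le1$. Then
\begin{equation}\label{eq:LY}
\|(\mathcal L_b^k\varphi)'\|_\infty\le2C_1|b|\qquad(k\ge m).
\end{equation}

Cover $K_\A$ by disjoint intervals $I_z$, $z\in\A^*$, with $1/|b|\lesssim r_z\le c_1/(4C_1|b|)$. Fix one of them, choose $w,w'$ for it, and write $\varphi_w=|f_w'|^{ib}\varphi\circ f_w$. If $|\varphi_w|$ or $|\varphi_{w'}|$ is at most $1/2$ somewhere on $I_z$, then it is at most $3/4$ throughout $I_z$. Otherwise the derivative of $\arg(\varphi_w/\varphi_{w'})$ has modulus between $c_1|b|/2$ and $3C_1|b|$ on $I_z$. Between the two extreme points of $K_\A\cap I_z$ this argument then changes by an amount that is bounded below and at most $1$. So at one of them it is bounded away from $2\pi\Z$.

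In both cases $|\mathcal L_b^m\varphi|\le1-2c$ at some point of $K_\A\cap I_z$, with $c>0$ independent of $b$, $z$ and $\varphi$. By \eqref{eq:LY}, $|\mathcal L_b^m\varphi|\le1-c$ on an interval $I_{zz'}$ with $z'\in\A^*$ of bounded length. For a suitable $k=O(\log(2|b|))$, a random word of $\A^k$ begins with one of the words $zz'$ with probability bounded below. Together with \eqref{eq:LY} this gives $\|\mathcal L_b^{k+m}\varphi\|_b\le1-c'$. By iteration, for all $\varphi$ and $n$,
\[
\|\mathcal L_b^n\varphi\|_\infty\lesssim\exp\big(-c''n/\log(2|b|)\big)\|\varphi\|_b .
\]

The characteristic function of the random variable in the lemma is $\Phi(b)=\mathcal L_b^n(e^{ib\Psi})(y)$. Esseen's inequality \cite{Es} bounds the probability by a constant times $|U|\int_{|b|\le1/|U|}|\Phi(b)|\,db$. By the last estimate, this integral is $O(1+\|\Psi'\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
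Take $0<\ga<s_\A$ and $0\le\kappa<1$ with $2\ga+\kappa>1$. Let $\zeta$ be the natural measure on the symmetric Cantor set of dimension $\kappa$, or the unit mass at $0$ if $\kappa=0$. Write $\zeta_t$ for its dilate by $t$. Let $\nu$ be the projection of $\PP$ to $K_\A$, which is $\ga$-Frostman. Fix $p\in J$, and let $\rho$ be the image of $P_p\times\nu$ under $g$.

We show that $\rho*\zeta_t$ is absolutely continuous for almost every $t\in[1,2]$. This suffices. Indeed, $E+t\operatorname{supp}\zeta$ then has positive measure, so $\dim_HE\ge1-\dim_B\operatorname{supp}\zeta=1-\kappa$. If $s_\A>1/2$, we can take $\kappa=0$.

Let $\psi$ be a Schwartz function such that $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\Z}\hat\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\psi_j(x)=2^j\psi(2^jx)$. It is enough to prove that, for large $j$,
\begin{equation}\label{eq:goal}
\int_1^2\|\rho*\zeta_t*\psi_j\|_1\,dt\lesssim j^{-2},
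\end{equation}
since the Littlewood--Paley series of $\rho*\zeta_t$ then converges in $L^1$ for almost every $t$. Fix $B\ge2$ with $B(2\ga+\kappa-1)\ge5$, and set $R=j^B$ and $\delta=R2^{-j}$.

\smallskip
\emph{Step 1. Linearization.} For $w\in\A^*$ put $g_w(y)=G(wv,f_u(y))$ and $c_w(y)=\pm b_{wv}(f_u(y))$, where the sign is that in $G=\pm G_{A,a}$. By Lemmas \ref{lem:variation} and \ref{lem:embed}, for $y\in J$,
\begin{gather*}
g(\eta w,y)=g_w(y)+N_\eta(f_w(p))\,c_w(y)+O(r_w^2),\\
|g_w'|\asymp1,\qquad|g_w''|\lesssim1,\qquad|c_w|\asymp r_w,\qquad|c_w'|\lesssim r_w .
\end{gather*}
In particular, the functions $\Psi_w=\log|g_w'/c_w|$ have uniformly bounded derivatives.

Decompose $P_p$ over words $w$ with $r_w\asymp\delta$, using Proposition \ref{prop:dual}(ii). Write $\nu=\sum_z\PP[z]f_z\nu$, where $z$ runs over the shortest prefixes in $\A^*$ with $r_z\le\delta$. Write $\zeta$ as an average of translates of $\zeta_{\delta'}$, where $\delta'\asymp\delta$. Choose $k=O(\log R)$ such that $r_{z_2}\le R^{-2}$ for all $z_2\in\A^k$. Split each $z$ as $z_1z_2$ with $z_2\in\A^k$; then $z_1\in\A^n$ for some $n\asymp j$. Put $y_2=f_{z_2}(p)$. For $y\in J$,
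\begin{equation}\label{eq:model}
g(\eta w,f_z(y))=g_w(f_z(p))+c\Big(N_\eta(f_w(p))+\Lambda\,\frac{f_{z_2}(y)-y_2}{r_{z_2}}\Big)+O(\delta R^{-2}),
\end{equation}
where
\[
c=c_w(f_z(p)),\qquad\Lambda=r_{z_2}\,f_{z_1}'(y_2)\,\frac{g_w'}{c_w}\big(f_{z_1}(y_2)\big),\qquad|c|\asymp\delta,\qquad|\Lambda|\asymp1 .
\]
Here we used that $\delta\le R^{-2}$ and that $(g_w\circ f_{z_1})'$ varies by a factor $1+O(R^{-2})$ on $I_{z_2}$. The variables $N_\eta(f_w(p))$ and $(f_{z_2}(y)-y_2)/r_{z_2}$ are independent. Their laws $\tau=\tau_{f_w(p)}$ and $\nu_{z_2}$ have uniformly bounded supports and are uniformly $\ga$-Frostman.

\smallskip
\emph{Step 2. One piece.} Let $\varrho$ be one of the resulting pieces of $\rho*\zeta_t$, normalized to have mass one. Dropping the error term in \eqref{eq:model} moves mass by $O(2^{-j}/R)$, and so changes $\|\varrho*\psi_j\|_1$ by $O(1/R)$. Outside an interval of length $O(\delta)$, the convolution with $\psi_j$ has $L^1$ norm $O(1/R)$. On that interval we use the Cauchy--Schwarz inequality and Plancherel's theorem. After rescaling the frequency by $c$, this gives
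\[
\|\varrho*\psi_j\|_1^2\lesssim R^{-2}+\int_{|\xi|\asymp R}|\hat\tau(\xi)|^2\,|\hat\nu_{z_2}(\Lambda\xi)|^2\,|\hat\zeta(t\delta'\xi/c)|^2\,d\xi .
\]
Recall that a $\ga$-Frostman measure $\tau$ satisfies $\int_{|\xi|\lesssim R}|\hat\tau|^2\lesssim R^{1-\ga}$. Applied to $\zeta$, this shows that the last factor has integral $O(R^{-\kappa})$ over $t\in[1,2]$. Thus
\begin{equation}\label{eq:piece}
\int_1^2\|\varrho*\psi_j\|_1^2\,dt\lesssim R^{-2}+R^{-\kappa}\mathcal E(\Lambda),\qquad\mathcal E(\Lambda):=\int_{|\xi|\asymp R}|\hat\tau(\xi)|^2|\hat\nu_{z_2}(\Lambda\xi)|^2\,d\xi .
\end{equation}

\smallskip
\emph{Step 3. Averaging over the slope.} The even function $\mathcal E$ depends on $w$ and $z_2$, but not on $z_1$. It satisfies $|\mathcal E'|\lesssim R^2$, and the Frostman bounds give $\int_{|\Lambda|\lesssim1}\mathcal E\,d\Lambda\lesssim R^{1-2\ga}$. Fix $w$, $z_2$ and $n$. We have
\[
\log|\Lambda|=\log r_{z_2}+\Psi_w(f_{z_1}(y_2))+\log|f_{z_1}'(y_2)| .
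\]
Divide the range $|\Lambda|\asymp1$ into intervals of length $R^{-3}$. By Lemma \ref{lem:dolgopyat}, the words $z_1\in\A^n$ for which $|\Lambda|$ falls in a given one have total probability $O(R^{-3})$. Summing over the $z_1\in\A^n$ that occur with $z_2$, we get
\[
\sum_{z_1}\PP[z_1]\,\mathcal E(\Lambda)\lesssim R^{1-2\ga}+R^{-1}\lesssim R^{1-2\ga}.
\]
There are $O(j)$ values of $n$. Averaging \eqref{eq:piece} over all pieces and using the Cauchy--Schwarz inequality, we find that the left side of \eqref{eq:goal} is
\[
\lesssim\big(R^{-2}+jR^{1-2\ga-\kappa}\big)^{1/2}\lesssim j^{-2}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main:level}]
The upper bounds, including the one needed for (i), follow by applying Lemma \ref{lem:upper} to the subshifts $Y_n$ of Proposition \ref{prop:level}.

For the lower bounds let $0<\ga<\dim_HL(t)$ and $\ep>0$, and take $\A$ and $g$ from Lemma \ref{lem:embed}. For fixed $\eta$ the map $g(\eta,\cdot)$ is bi-Lipschitz, so $\Ga\cap(t-\ep,t+\ep)$ has dimension at least $\dim_HK_\A>\ga$. If $K$ is totally nonlinear, then $\A$ is nonlinear. Proposition \ref{prop:sum} then shows that this dimension is at least $\min\{1,2\ga\}$, and that the Lebesgue measure is positive if $\ga>1/2$. Now let $\ga\nearrow\dim_HL(t)$.
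\end{proof}

\begin{proof}[Proof of Theorem \ref{main:function}]
Let $X_t=\{\om:F(\si^j\om)\le t\text{ for all }j\in\Z\}$. For every $n$,
\[
\pi(X_t)\subset S(t)\subset\bigcup_{j\ge0}T^{-j}\pi\big(X_t^{(n)}\big),
\]
so $\Delta(t)=d(X_t)$ by (D2). This function is right continuous by (D2), and left continuous by Lemma \ref{lem:horseshoe}.

Since $\Ga\cap(-\infty,t]\subset F(X_t)$, Lemma \ref{lem:upper} gives the upper bounds. If $0<\ga<\Delta(t)$, Lemma \ref{lem:horseshoe} provides $\A$ with $s_\A>\ga$ and $t':=\max_{X_\A}F<t$. By Proposition \ref{prop:level}, $t'\in\Ga$ and $\dim_HL(t')>\ga$. Theorem \ref{main:level} at $t'$ gives the lower bounds, and also positive measure in (ii) when $\Delta(t)>1/2$.

It remains to show the following, which holds for every $K$:
\begin{equation}\label{eq:null}
\Delta(t)\le1/2\quad\Longrightarrow\quad\Ga\cap(-\infty,t]\text{ has Lebesgue measure zero}.
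\end{equation}
Let $t'\in\Ga$ with $t'<t$. If $\dim_HL(t')<1/2$, then $\Ga$ is null near $t'$ by Theorem \ref{main:level}. Otherwise some $X\in\CC(t')$ has $d(X)=1/2$. For large $n$ we have $X\subset X^{(n)}\subset X_t$, so $X=X^{(n)}$ by (D3). There are only countably many subshifts of finite type, hence only countably many such $t'$. This proves \eqref{eq:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:dichotomy}]
We may work with $\Ga$, which is compact by Proposition \ref{prop:level}. As $\Ga\subset F(\Sigma)$, Lemma \ref{lem:upper} gives the upper bounds on the box dimension. In particular $\Ga$ is null if $K$ is linear. By \eqref{eq:null} it is also null if $s\le1/2$.

By (D3), the coding of $\mu$-almost every point contains every word. So the almost sure value of $\ell$ is $t=\max_\Sigma F$, and $\dim_HL(t)=s$. If $K$ is linear, Theorem \ref{main:level} at $t$ completes the proof. If $K$ is nonlinear, apply Lemma \ref{lem:embed} at $t$ with $\ga$ close to $s$. The subsystem obtained is nonlinear by Lemma \ref{lem:small}. By Proposition \ref{prop:sum}, every neighborhood of $t$ meets $\Ga$ in a set of dimension at least $\min\{1,2\ga\}$, which has positive measure if $\ga>1/2$. Let $\ga\nearrow s$.
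\end{proof}

\begin{proof}[Proof of Theorem \ref{main:dual}]
The set $\mathcal N(x)$ consists of the numbers $N_\theta(x)$ with $\theta$ left-infinite and $x\in J_\theta$. So the linear case is \eqref{eq:linear}. In general, $\mathcal N(x)$ is covered by $O(\delta^{-s})$ intervals of length $O(\delta)$, one for each $w$ with $r_w\asymp\delta$. Hence $\dim_H\mathcal N(x)\le s$.

If $K$ is nonlinear, Lemmas \ref{lem:horseshoe} and \ref{lem:small} give nonlinear subsystems $\A$ with $s_\A$ arbitrarily close to $s$. Choose a word $z$ with $x\in J_z$ and $I_z\subset J$. By \eqref{eq:cocycle}, $\mathcal N(x)$ contains an affine copy of the support of $\tau_{f_z(x)}$. Thus $\dim_H\mathcal N(x)\ge s_\A$ by Proposition \ref{prop:dual}.
\end{proof}

\begin{example}
Let $f_0(x)=x/3$ and $f_1(x)=(x+2)/3+\ep x(1-x)$, with $\ep\ne0$ small. For $\theta=\dots000$ we have $N_\theta=0$, whereas $N_{\theta1}=f_1''/f_1'$ has no zero. So $K$ is nonlinear. Its dimension is close to $\log2/\log3>1/2$, and hence $D_*$ and $D^*$ have positive Lebesgue measure.
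\end{example}

\begin{example}\label{ex:mobius}
Suppose the branches of $T$ lie in a discrete subgroup of $\mathrm{PGL}_2(\R)$. This covers limit sets of Fuchsian Schottky groups, and the numbers whose partial quotients lie in a finite set with at least two elements. A M\"obius map $f$ has $f''(x)/f'(x)=-2/(x-f^{-1}(\infty))$. So if $w$ belongs to a subsystem, then $N_{\dots www}(x)=-2/(x-q_w)$, where $q_w$ is the repelling fixed point of $f_w$. Distinct words of a subsystem give distinct attracting fixed points, and two hyperbolic elements of a discrete group cannot share exactly one fixed point. Thus the $q_w$ are distinct, and $K$ is totally nonlinear.

For instance, the set of numbers with partial quotients $1$ and $2$ has dimension $0.53\ldots$ \cite{Go}. Both of its density spectra therefore have positive Lebesgue measure.
\end{example}

\begin{example}\label{ex:julia}
Let $K$ be the Julia set of $z^2+c$ with $c<-2$. The branches $f_\pm(x)=\pm\sqrt{x-c}$ are univalent self-maps of $\Omega=\mathbb C\setminus((-\infty,c]\cup[c^2+c,\infty))$. By the theorems of Koebe and Vitali, every $N_\theta$ extends holomorphically to $\Omega$. If some subsystem were linear, we would have $N_\theta\equiv N_{\theta'}$ for two distinct left-infinite words. Cancelling their common suffix by \eqref{eq:cocycle} gives $N_{\eta+}\equiv N_{\eta'-}$ for some $\eta,\eta'$. Since $f_-=-f_+$, it follows that
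\[
N_\eta(y)=-N_{\eta'}(-y)\qquad(c<y<-c).
\]
As $y\searrow c$ the right side stays bounded, because $-c\in\Omega$. By \eqref{eq:cocycle}, the left side is $-\frac1{2(y-c)}+O((y-c)^{-1/2})$. This contradiction shows that $K$ is totally nonlinear. In particular $\dim_HD_*=\dim_HD^*=\min\{1,2\dim_HK\}$ for every $c<-2$.
\end{example}

\end{document}
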